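\documentclass[12pt]{article}

\usepackage[textwidth=78ex,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\lk}{Lk}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\proj}{proj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lin}[1]{\langle#1\rangle}

\begin{document}
\title{Complements of convex sets in buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent For an arbitrary convex subset $M$ of a thick spherical building, the largest subcomplex disjoint from $M$ is homotopy Cohen--Macaulay. It is contractible only if some join factor of rank one has exactly one vertex outside $M$. In a thick irreducible Euclidean building $X$, the complement of any proper convex subset is $(\dim X-2)$--connected.
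\end{abstract}

\noindent Finiteness properties of arithmetic groups over function fields are proved by filtering a Euclidean building and showing that the relative links are highly connected. These links are subcomplexes of spherical buildings. The ones studied by P.~Abramenko in \cite{ab} are spherical only under assumptions on the thickness. B.~Schulz \cite{schu} found a class for which no such assumption is needed. For a subset $M$ of a spherical building $\Delta$, let $\Lambda(M)$ be the largest subcomplex disjoint from $M$. Schulz proved that $\Lambda(M)$ is homotopy Cohen--Macaulay if $M$ is a proper \emph{open} convex set, and also if $\Delta$ is thick and $M$ is a \emph{closed ball of radius $\pi/2$}. For thick buildings of positive dimension he showed that these complexes are not contractible. His results enter the work of K.-U.~Bux and K.~Wortman on horospheres \cite{buwo} and the proof of the Rank Theorem by K.-U.~Bux, R.~K\"ohl and S.~Witzel \cite{bkw}.

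Many natural convex sets are of neither kind, for instance apartments, subbuildings, and fixed point sets of groups of automorphisms. We show that convexity is all that is needed.

\medskip\noindent
{\bf Theorem \ref{thA}.} {\it Let $M$ be a convex subset of a thick spherical building $\Delta$. Write $\Delta=F*G$, where $F$ is the largest join factor contained in $M$. Then $\Lambda(M)$ is a homotopy Cohen--Macaulay subcomplex of $G$ of dimension $\dim G$.}

\medskip\noindent
{\bf Theorem \ref{thB}.} {\it Let $M$ be a proper convex subset of a thick spherical building $\Delta$. Then $\Lambda(M)$ is contractible if and only if $\Delta$ has a join factor of rank one with exactly one vertex outside $M$.}\medskip

\noindent Thickness cannot be omitted: the complement of a great circle in an irreducible two-dimensional Coxeter complex supports a disconnected complex of dimension two. What remains true without thickness is stated in \ref{weak}. The method also applies to Euclidean buildings.

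\medskip\noindent
{\bf Theorem \ref{thC}.} {\it Let $M$ be a convex subset of a thick Euclidean building $X$. Assume that the closure of $M$ contains no slice $X_1\times\{y\}$, where $X_1$ is an irreducible factor of $X$. Then $\Lambda(M)$ is $(\dim X-2)$--connected. If $X$ is irreducible, the assumption only says that $M\neq X$.}\medskip

\noindent Theorem \ref{thC} was known for horoballs \cite[Theorem~7.7]{buwo}, and for balls in locally finite buildings \cite[Corollary~A.9]{do}. The closest extension of Schulz's results that we know of is \cite[Proposition~4.3]{bkw}. It treats sets that meet every apartment through a fixed chamber in a proper, open, convex set. Its connectivity assertion is a special case of \ref{wedge} below.

Like Schulz in the open case, we assemble the building from apartments, each of which meets the earlier ones in a union of roots. This idea is due to A.~von Heydebreck \cite[Lemma~3.5]{vh}. The new ingredients are an ordering in which all obstructions lie in the first apartment, and the existence of a first apartment without obstructions. In particular we obtain a short proof that open hemisphere complexes are spherical. From \cite{schu} we also take the deformation \ref{push}, the induction through a pair of opposite vertices, and the construction of cycles from two antipodes of a point.

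\section{Notation and background}

\subsection{Complexes}

Complexes carry the weak topology, and simplices are open. We write $\st\sigma$ and $\lk\sigma$ for the star and the link of $\sigma$, and $\sigma\cup\tau$ for the simplex spanned by $\sigma$ and $\tau$. Following \cite{q}, a complex is $n$--spherical if it has dimension $n$ and is $(n-1)$--connected. An $n$--dimensional complex is homotopy Cohen--Macaulay if the link of each simplex $\sigma$, the empty one included, is $(n-\dim\sigma-1)$--spherical.

For a subcomplex $K$ of a spherical or Euclidean building, $\Lambda_K(M)$ denotes the largest subcomplex of $K$ disjoint from $M$.

\begin{lemma}\label{push}
If $M$ meets each closed cell of $K$ in a convex set, then the inclusion $\Lambda_K(M)\subseteq K\setminus M$ is a weak homotopy equivalence.
\end{lemma}
\begin{proof}
By compactness we may assume that $K$ is finite. Let $p\in K\cap M$. Move each point of $\st p\setminus\{p\}$ geodesically away from $p$ until it leaves $\st p$. By convexity, points outside $M$ stay outside $M$. So $K\setminus M$ deformation retracts onto $(K\setminus\st p)\setminus M$. After finitely many such steps we reach $\Lambda_K(M)$.
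\end{proof}

\subsection{Spherical buildings}

Throughout, $\Delta$ is a spherical building of dimension $n$ with its CAT(1) metric. A subset is convex if it contains the segment between any two of its points that are not antipodal. The smallest join factor of $\Delta$ containing a point $x$ is denoted by $\Delta_x$.

Each apartment $\Sigma$ is the unit sphere of a Euclidean vector space $V_\Sigma$. When we calculate in $V_\Sigma$, we identify subsets of $\Sigma$ with the cones over them. If $M$ is convex, the cone over $M\cap\Sigma$, with $0$ included, is a convex cone $M_\Sigma$. Roots are closed hemispheres, and $e_\alpha$ denotes the pole of the root $\alpha$. The linear span of a simplex $\sigma$ is $\lin\sigma$. We identify $\lk_\Sigma\sigma$ with the unit sphere of $V_\Sigma/\lin\sigma\cong\lin\sigma^\perp$.

We use the following standard facts, see \cite[Chapters~4, 5 and 12]{abbr} and \cite[Section~3]{kl}.
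\begin{itemize}
\item[(F1)] If $x\in\sigma$ and $y\in\tau$ lie in an apartment, then $x+\varepsilon y\in\proj_\sigma\tau$ for small $\varepsilon>0$. Hence, if $\sigma$ and $\tau$ meet a convex set, so does $\proj_\sigma\tau$. This applies in particular to $\sigma\cup\tau$, if it exists.
\item[(F2)] Let $\alpha$ be a root, and let $D$ be a chamber outside $\alpha$ with a panel in the wall $\partial\alpha$. Then exactly one apartment contains $\alpha$ and $D$. Two different apartments containing $\alpha$ meet in $\alpha$, and their other halves form a third apartment.
\item[(F3)] If $\Sigma$ and $\Sigma'$ share a chamber $D$, there is a unique isomorphism $\Sigma\to\Sigma'$ fixing $D$ pointwise. It fixes $\Sigma\cap\Sigma'$ pointwise. If the neighbours of $D$ across a panel $\pi$ in $\Sigma$ and $\Sigma'$ differ, then $\Sigma\cap\Sigma'$ lies in the root of $\Sigma$ that contains $D$ and has $\pi$ in its wall.
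\item[(F4)] Two opposite simplices $\sigma,\sigma'$ span a sphere $S$. The union of the apartments containing $S$ is a spherical join $S*\lk\sigma$, and these apartments are the joins of $S$ with the apartments of $\lk\sigma$. If $\tau$ is another simplex that is open in $S$, then $\proj_\tau$ and $\proj_\sigma$ are mutually inverse isomorphisms between the stars of $\sigma$ and $\tau$.
\end{itemize}

\begin{lemma}\label{poles}
Let $x\in\Sigma$, and let $\Phi$ be the set of roots of $\Sigma$ with $x$ in their interior. The poles $e_\alpha$, $\alpha\in\Phi$, span the same space as $\Sigma\cap\Delta_x$, and $x$ is a linear combination of them in which all coefficients are positive. A pair of antipodal points in the closure of $\st_\Sigma x$ lies in the join factor complementary to $\Delta_x$.
\end{lemma}
\begin{proof}
The span of these poles is invariant under the reflections belonging to $\Phi$ and under the reflections fixing $x$, hence under the whole Weyl group. It is therefore the sum of those irreducible summands of $V_\Sigma$ in which $x$ has a nonzero component. On each irreducible summand, the symmetric equivariant operator $y\mapsto\sum_\alpha\langle y,e_\alpha\rangle e_\alpha$, with the sum taken over all roots, is a positive scalar. Applying it to the components of $x$ gives the second claim. The closure of $\st_\Sigma x$ lies in every $\alpha\in\Phi$. So an antipodal pair in it is orthogonal to all these poles.
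\end{proof}

\section{Coconvex supported subcomplexes}

This section contains the proof of the first main result.

\begin{maintheorem}\label{thA}
Let $M$ be a convex subset of a thick spherical building $\Delta$. Write $\Delta=F*G$, where $F$ is the largest join factor contained in $M$. Then $\Lambda(M)$ is a homotopy Cohen--Macaulay subcomplex of $G$ of dimension $\dim G$.
\end{maintheorem}

\noindent If $\Delta$ is assembled from apartments, each step adds a convex cell $R$. Such a step is harmless as long as $M\cap R$ contains no pair of antipodes. For a proper open convex set this condition holds automatically, but in general it can fail. We first arrange that all antipodal pairs of all cells lie in one prescribed apartment. Then we use thickness to choose that apartment well.

\subsection{A filtration by apartments}

Thickness is not needed in this subsection. Fix an apartment $\Sigma_0$, a chamber $C$ of $\Sigma_0$, and a minimal gallery $C=C_0,\dots,C_\ell$ in $\Sigma_0$ that ends opposite $C$. Let $\alpha_i$ be the root of $\Sigma_0$ containing $C_{i-1}$ but not $C_i$. It contains $C_0,\dots,C_{i-1}$ and none of $C_i,\dots,C_\ell$. Let $\A$ be the set of apartments containing $C$. For $\Sigma\in\A$, the isomorphism $\Sigma_0\to\Sigma$ of (F3) defines chambers $C_i(\Sigma)$ and roots $\alpha_i(\Sigma)$.

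An \emph{initial gallery} is a sequence $g=(C_0(\Sigma),\dots,C_i(\Sigma))$ with $\Sigma\in\A$ and $i\le\ell$. We assign to it an apartment $\Sigma_g\in\A$ whose gallery begins with $g$. For $g=(C)$ this is $\Sigma_0$. If $g$ arises from $g'$ by appending a chamber $D$ in position $i$, then $\Sigma_g$ is the apartment containing $\alpha_i(\Sigma_{g'})$ and $D$. We call $C_i(\Sigma_{g'})$ the \emph{default} continuation of $g'$. For this continuation we have $\Sigma_g=\Sigma_{g'}$.

Well-order the continuations of each initial gallery so that the default comes first. An apartment in $\A$ is determined by its gallery. So the lexicographic order of galleries is a well-ordering of $\A$, with least element $\Sigma_0$. Let $I(\Sigma)$ be the set of those $i$ for which $C_i(\Sigma)$ is not the default continuation of the preceding chambers. It is empty only for $\Sigma=\Sigma_0$.

\begin{lemma}\label{order}
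Let $\Sigma\in\A$.
\begin{itemize}
\item[\rm a)] For $i\in I(\Sigma)$, the root $\alpha_i(\Sigma)$ lies in a predecessor of $\Sigma$.
\item[\rm b)] Let $\Sigma'<\Sigma$, and let $i$ be the first position in which their galleries differ. Then $i\in I(\Sigma)$ and $\Sigma\cap\Sigma'\subseteq\alpha_i(\Sigma)$. The apartment containing $\alpha_i(\Sigma)$ and $C_i(\Sigma')$ precedes $\Sigma$.
\item[\rm c)] The intersection of the roots $\alpha_i(\Sigma)$, $i\in I(\Sigma)$, lies in $\Sigma_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D$ be a continuation of $(C_0(\Sigma),\dots,C_{i-1}(\Sigma))$ that is smaller than $C_i(\Sigma)$. The gallery of the apartment containing $\alpha_i(\Sigma)$ and $D$ agrees with that of $\Sigma$ before position $i$, and then continues with $D$. So this apartment precedes $\Sigma$. Together with (F3) this proves a) and b).

The isomorphism $\Sigma_0\to\Sigma$ is the composite of the $\ell$ isomorphisms between the apartments $\Sigma_g$ assigned to consecutive initial galleries of $\Sigma$. The $i$-th of them fixes the $i$-th root pointwise, and it is the identity unless $i\in I(\Sigma)$. Hence the composite fixes $\bigcap_{i\in I(\Sigma)}\alpha_i$ pointwise. This gives c).
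\end{proof}

\begin{definition}
The \emph{cell} $R(\Sigma)$ is the intersection of the roots of $\Sigma$ opposite to the $\alpha_i(\Sigma)$, $i\in I(\Sigma)$. In particular $R(\Sigma_0)=\Sigma_0$.
\end{definition}

\noindent The cell contains $C_\ell(\Sigma)$, so it has interior points. Let $\Sigma\ne\Sigma_0$, and let $Y$ be the union of its predecessors. By \ref{order}~a) and b),
\begin{equation}\label{attach}
Y\cup\Sigma=Y\cup R(\Sigma)\qquad\text{and}\qquad Y\cap R(\Sigma)=\partial R(\Sigma).
\end{equation}
A pair of antipodes in $R(\Sigma)$ lies on all the walls $\partial\alpha_i(\Sigma)$, $i\in I(\Sigma)$. So \ref{order}~c) gives:
\begin{equation}\label{antip}
\text{every pair of antipodes in $R(\Sigma)$ lies in $\Sigma_0$.}
\end{equation}

\begin{lemma}\label{cell}
Let $P$ be a nonempty convex subset of a round sphere $S$, containing no pair of antipodes.
\begin{itemize}
\item[\rm a)] $S\setminus P$ is contractible.
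\item[\rm b)] Let $R\supseteq P$ be the intersection of a finite nonempty family of closed hemispheres, and suppose that $R$ has interior points. Then the inclusion $\partial R\setminus P\subseteq R\setminus P$ is a homotopy equivalence.
\end{itemize}
\end{lemma}
\begin{proof}
a) For $p\in P$, the set $S\setminus P$ contracts geodesically to $-p$.

b) If $P$ contains an interior point of $R$, radial projection from that point is a deformation retraction of $R\setminus P$ onto $\partial R\setminus P$. Otherwise, by convexity, $P$ lies in one of the bounding hyperplanes $H$. Let $e$ be an interior point of $R$. Then $R\setminus P$ contracts geodesically to $e$. Each line parallel to $e$ meets the cone over $\partial R$ exactly once. So linear projection along $e$ induces a homeomorphism from $\partial R$ onto the unit sphere of $e^\perp$. The projection is injective on $H$, so the image of $P$ is convex and contains no antipodes. By a), $\partial R\setminus P$ is contractible as well.
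\end{proof}

\begin{prop}\label{wedge}
Let $M\subseteq\Delta$ meet every apartment of $\A$ in a convex set, and suppose that $M\cap\Sigma_0$ contains no pair of antipodes. Then $\Lambda(M)$ is homotopy equivalent to a wedge of $n$--spheres, one for each $\Sigma\in\A$ with $R(\Sigma)\cap M=\emptyset$.
\end{prop}
\begin{proof}
By \ref{push} and \ref{cell}~a), the complex $\Lambda_{\Sigma_0}(M)$ is contractible or equal to $\Sigma_0$, according as $M$ meets $\Sigma_0$ or not. We add the other apartments in their order. By \eqref{attach}, the step belonging to $\Sigma$ attaches $\Lambda_R(M)$ along $\Lambda_{\partial R}(M)$, where $R=R(\Sigma)$. If $R$ misses $M$, this attaches an $n$--cell. Otherwise the step is a homotopy equivalence by \eqref{antip}, \ref{cell}~b) and \ref{push}. By transfinite induction, taking unions at limit stages, every stage is $(n-1)$--connected, and each attached $n$--cell adds one sphere to the wedge. The apartments of $\A$ cover $\Delta$, so the claim follows.
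\end{proof}

\subsection{Choosing the first apartment}

From now on $\Delta$ is thick and $M$ is convex. Two apartments, possibly equal, are called \emph{$x$--adjacent} if they share a root with $x$ in its interior. We use repeatedly that a convex subset of a sphere is the whole sphere if it contains a closed hemisphere and one further point.

\begin{lemma}\label{exchange}
Let $x\in M\cap\Sigma$. If $\Delta_x\not\subseteq M$, then there is an apartment $x$--adjacent to $\Sigma$ in which the antipode of $x$ does not belong to $M$.
\end{lemma}
\begin{proof}
We may assume $\Delta=\Delta_x$. Call an apartment through $x$ \emph{saturated} if $M$ contains the antipode of $x$ in every apartment $x$--adjacent to it. We suppose that $\Sigma$ is saturated and deduce $M=\Delta$.

\emph{A saturated apartment $\Sigma$ lies in $M$, and so do all apartments $x$--adjacent to it.} Let $\alpha$ be a root of $\Sigma$ with $x$ in its interior. By thickness there is an apartment $\Sigma'\neq\Sigma$ containing $\alpha$. The antipodes of $x$ in $\Sigma$ and $\Sigma'$ belong to $M$. In the third apartment of (F2) they are mirror images in the wall $\partial\alpha$. Half their sum is the orthogonal projection $-x+\langle x,e_\alpha\rangle e_\alpha$ of $-x$ to that wall, so this vector lies in $M_\Sigma$. Adding $x$ we get $e_\alpha\in M_\Sigma$. By \ref{poles}, $x$ is a combination of all these $e_\alpha$ with positive coefficients. Since $-x\in M_\Sigma$, each $-e_\alpha$ lies in $M_\Sigma$ too. These poles span $V_\Sigma$, so $\Sigma\subseteq M$. An $x$--adjacent apartment meets $M$ in a root and in the antipode of $x$. Hence it lies in $M$.

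\emph{If $\Sigma'$ is $x$--adjacent to a saturated apartment $\Sigma$, then $\Sigma'$ is saturated.} Let $\alpha$ be the common root. Let $\Sigma''$ share with $\Sigma'$ a root $\beta$ that has $x$ in its interior. The wall $\partial\beta$ is symmetric under the antipodal map, so it has a panel $\pi$ in $\alpha$. The isomorphism $\Sigma'\to\Sigma$ fixes $\pi$ and $x$, so the wall of $\Sigma$ through $\pi$ misses $x$. Therefore every chamber on $\pi$ lies in an apartment $x$--adjacent to $\Sigma$, and thus in $M$. Now $M$ contains $\beta$ and a further chamber of $\Sigma''$, so $\Sigma''\subseteq M$.

\emph{Every antipode $z$ of $x$ lies in $M$.} By (F4) there is an apartment $\Sigma_z$ containing $z$ and $\st_\Sigma x$. Among the saturated apartments containing $\st_\Sigma x$, choose $\Sigma'$ with the largest number of chambers in $\Sigma_z$. Suppose $\Sigma'\ne\Sigma_z$. Then some common chamber has different neighbours $D'\subseteq\Sigma'$ and $D_z\subseteq\Sigma_z$ across some panel. By (F3), the corresponding root $\alpha$ of $\Sigma'$ contains $\Sigma'\cap\Sigma_z$. In particular $x$ is an interior point of $\alpha$. The apartment containing $\alpha$ and $D_z$ is saturated and has more chambers in $\Sigma_z$, a contradiction. So $\Sigma_z$ is saturated and $z\in M$.

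It follows that all apartments through $x$ are saturated. They cover $\Delta$, so $M=\Delta$.
\end{proof}

\begin{prop}\label{pointed}
If $M$ contains no nonempty join factor of $\Delta$, then there is an apartment $\Sigma_0$ such that $M\cap\Sigma_0$ contains no pair of antipodes.
\end{prop}
\begin{proof}
For an apartment $\Sigma$, let $E_\Sigma=M_\Sigma\cap(-M_\Sigma)$ be the largest linear subspace of $M_\Sigma$. It suffices to show that $\dim E_\Sigma$ can be lowered whenever it is positive.

Let $x\in E_\Sigma$ be a unit vector. By \ref{exchange} there is an apartment $\Sigma'$, sharing with $\Sigma$ a root $\alpha$ with $x$ in its interior, in which the antipode of $x$ is not in $M$. Let $H$ be the common hyperplane of $V_\Sigma$ and $V_{\Sigma'}$ spanned by $\partial\alpha$. Then $E_{\Sigma'}\cap H=E_\Sigma\cap H$.

Suppose $E_{\Sigma'}\not\subseteq H$. Then there is $y\in E_{\Sigma'}$ in the cone over $\alpha$ with $y-x\in H$. Calculating in $V_\Sigma$, we see that $y-x$ lies in $M_\Sigma\cap H=M_{\Sigma'}\cap H$. Calculating in $V_{\Sigma'}$, we then obtain $-x=(y-x)+(-y)\in M_{\Sigma'}$, a contradiction. So $E_{\Sigma'}=E_\Sigma\cap H$, and this space does not contain $x$.
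\end{proof}

\subsection{Proof of Theorem A}

No vertex of $F$ lies in $\Lambda(M)$. Hence $\Lambda(M)=\Lambda_G(M\cap G)$, and we may assume that $M$ contains no nonempty join factor. By \ref{pointed} and \ref{wedge}, $\Lambda(M)$ is $(n-1)$--connected. For the dimension and the links we use induction on $n$, the case $\Delta=\emptyset$ being trivial. Since $M\ne\Delta$, there is a vertex outside $M$. It suffices to show that the link in $\Lambda(M)$ of any such vertex $v$ is homotopy Cohen--Macaulay of dimension $n-1$.

Let $N$ be the set of points $a\in\lk v$ for which the segment from $v$ to $a$ meets $M$. The link in question is $\Lambda_{\lk v}(N)$. For an apartment $\Sigma\ni v$, let $P$ be the cone over the intersection of $M$ with the closure of $\st_\Sigma v$. The cone over $N\cap\lk_\Sigma v$ is the image of $P$ in $V_\Sigma/\R v$. So $N$ is convex.

Suppose that $N$ contains a nonempty join factor $E$ of $\lk v$. Let $a\in E$, and let $\Sigma$ contain $v$ and $a$. There are unit vectors $y,y'\in P$ lying over $a$ and over its antipode in $\lk_\Sigma v$. Some positive combination of them lies in $P\cap\R v=0$, so $y'=-y$. By \ref{poles}, $y$ lies in the factor $\Delta'$ complementary to $\Delta_v$. As $\Delta'\subseteq\lk v$, we get $a=y\in M\cap\Delta'$. Thus $E$ is a join factor of $\Delta'$, hence of $\Delta$, and $E\subseteq M$. This is a contradiction. So the induction hypothesis applies to $N$, and the proof is complete.\qed

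\begin{cor}\label{weak}
The complement of a proper convex subset $M$ of any spherical building $\Delta$, thick or not, is weakly homotopy equivalent to a (possibly empty) wedge of spheres of a single dimension.
\end{cor}
\begin{proof}
By \cite{scha} or \cite[Section~3.7]{kl}, $\Delta$ is isometric to a join $S*\Delta_0$ of a round sphere and a thick building, either of which may be empty. If $M\cap S$ contains a point $p$ but not $-p$, then $\Delta\setminus M$ contracts geodesically to $-p$. Otherwise $M\cap S$ is a great subsphere $S_1$, possibly empty. Writing $\Delta=S_1*\Delta'$, we have $M=S_1*(M\cap\Delta')$, and $\Delta\setminus M$ deformation retracts onto $\Delta'\setminus M$. So we may assume $M\cap S=\emptyset$.

The projection $N$ of $M$ to $\Delta_0$ is convex, because on each apartment it is induced by a linear map. The proof of \ref{push}, with the lunes $S*\overline\tau$ as closed cells, shows that $\Delta\setminus M$ is weakly equivalent to $S*\Lambda_{\Delta_0}(N)$. Now apply Theorem~\ref{thA}.
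\end{proof}

\section{Non-contractibility}

By Theorem \ref{thA}, $\Lambda(M)$ is a wedge of spheres. We now determine when this wedge is empty.

\begin{maintheorem}\label{thB}
Let $M$ be a proper convex subset of a thick spherical building $\Delta$. Then $\Lambda(M)$ is contractible if and only if $\Delta$ has a join factor of rank one with exactly one vertex outside $M$.
\end{maintheorem}

\noindent One cannot expect to find an apartment in $\Lambda(M)$. For example, in the building of the projective plane over $\mathbb F_2$, the complement of the closed ball of radius $\pi/2$ around the midpoint of a chamber supports an octagon. So we need more general cycles.

\subsection{Constructing cycles}

A \emph{cycle} in a building is a finite nonempty set of chambers such that each panel lies in an even number of them. We identify it with the union of its closed chambers. In the empty building, the empty simplex counts as a cycle. A subcomplex that contains a cycle has nonzero reduced homology modulo $2$ in the top dimension.

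\begin{definition}
A convex set $M$ is \emph{small} if every irreducible join factor has a vertex outside $M$, and every join factor of rank one has at least two.
\end{definition}

\noindent A convex set that misses an apartment is small.

Let $\sigma$ be a simplex meeting $M$. Let $M^\sigma$ be the set of points $a\in\lk\sigma$ such that some point of $M$ lies strictly between $a$ and a point of $\sigma$. By (F1), for any apartment $\Sigma\supseteq\sigma$, the cone over $M^\sigma\cap\lk_\Sigma\sigma$ is the image of $M_\Sigma$ in $V_\Sigma/\lin\sigma$. So $M^\sigma$ is convex. A nonempty simplex $\lambda$ of $\lk\sigma$ meets $M^\sigma$ if and only if $\sigma\cup\lambda$ meets $M$. Together with (F1) and (F4) this gives the next two lemmas.

\begin{lemma}\label{parallel}
Let $\sigma$ and $\tau$ be simplices of an apartment that meet $M$ and have the same span. Then $M^\sigma$ is small if and only if $M^\tau$ is small.
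\end{lemma}
\begin{proof}
The mutually inverse projections between the two stars preserve the property of meeting $M$.
\end{proof}

\begin{lemma}\label{suspend}
Let $\sigma$ meet $M$, let $c$ be a cycle in $\Lambda_{\lk\sigma}(M^\sigma)$, and let $S$ be the sphere spanned by $\sigma$ and an opposite simplex. Then $S*c$ is a cycle in $\Delta$ that meets $M$ only in points of $S$.
\end{lemma}
\begin{proof}
The set $S*c$ is the union of the lunes $S*\overline\lambda$ with $\lambda\in c$. These are unions of closed chambers of $\Delta$, so $S*c$ is a subdivision of the join of two cycles. A point of $M$ in such a lune, but outside $S$, would project to a point of $M^\sigma\cap\overline\lambda$.
\end{proof}

\begin{lemma}\label{two}
If $M$ is small, every $x\in M$ has at least two antipodes outside $M$.
\end{lemma}
\begin{proof}
This is clear if $\Delta_x$ has rank one, so assume that it does not. By \ref{exchange} there is an apartment $\Sigma_1\ni x$ in which the antipode $z$ of $x$ is not in $M$. By \ref{poles}, $\Sigma_1$ has two different roots $\alpha,\beta$ with $x$ in their interior. Choose $\Sigma_2\ne\Sigma_1$ containing $\alpha$. Then choose $\Sigma_3\ne\Sigma_2$ containing the root of $\Sigma_2$ that corresponds to $\beta$.

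The isomorphism $\Sigma_1\to\Sigma_3$ of (F3) factors through $\Sigma_2$. It therefore moves every point of $\alpha\setminus\beta$ and of $\beta\setminus\alpha$, so $\Sigma_3$ misses these two sets. Their interiors are antipodal to each other, so every root of $\Sigma_1$ meets one of them. Hence $\Sigma_1$ and $\Sigma_3$ share no root.

By \ref{exchange}, some apartment $\Sigma_4$ that is $x$--adjacent to $\Sigma_3$ contains an antipode $z'\notin M$ of $x$. The apartments $\Sigma_1$ and $\Sigma_4$ are different, and both contain $\st_{\Sigma_1}x$. Each is the convex hull of this star and its antipode of $x$. So $z'\ne z$.
\end{proof}

\begin{lemma}\label{subspace}
For every convex set $M$ there is an apartment $\Sigma$ such that $M_\Sigma$ is a linear subspace.
\end{lemma}
\begin{proof}
We use induction on $n$. Suppose first that there are opposite vertices $v,w\notin M$. Project $M\cap(\{v,w\}*\lk v)$ to $\lk v$. For each apartment $\Sigma$ containing $v$ and $w$, the projection meets $\lk_\Sigma v$ in the image of $M_\Sigma$ in $V_\Sigma/\R v$. So the projection is convex, and by induction we may choose $\Sigma$ such that this image is a subspace. Since $M_\Sigma\cap\R v=0$, the cone $M_\Sigma$ is a subspace too.

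Now suppose that there are no such vertices. We show that each irreducible factor $\Delta'$ has an apartment in $M$. The join of these apartments then lies in $M$ and can be taken for $\Sigma$. For rank one the claim follows from thickness. Let $\Delta'$ have higher rank, and suppose $\Delta'\not\subseteq M$. By Theorem~\ref{thA}, $\Lambda'=\Lambda_{\Delta'}(M)$ contains a chamber of $\Delta'$. A panel of $\Lambda'$ lies in at most one chamber whose closure meets $M$. Indeed, points of $M$ in two such closed chambers are not antipodal by \ref{poles}, and the segment between them meets the closed panel. By thickness, each panel of $\Lambda'$ thus lies in at least two chambers of $\Lambda'$. So $\Lambda'$ contains galleries of every type, and in particular two opposite chambers. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem B}

Suppose that $v$ is the only vertex outside $M$ in some factor of rank one. By Theorem~\ref{thA}, the maximal simplices of $\Lambda(M)$ are chambers of $G$. They all contain $v$, so $\Lambda(M)$ is a cone. If there is no such factor, then $M\cap G$ is small in $G$. So it remains to prove the following.

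\begin{prop}
If $M$ is small, then $\Lambda(M)$ contains a cycle.
\end{prop}
\begin{proof}
We use induction on $n$, the cases $n\le0$ being clear. Assume that $\Lambda(M)$ contains no cycle. By \ref{subspace}, choose $\Sigma$ such that $A=M_\Sigma$ is a subspace of $V=V_\Sigma$. Then $A\neq0$, since otherwise $\Sigma\subseteq\Lambda(M)$.

Call a nonempty simplex $\sigma$ of $\Sigma$ \emph{good} if it meets $M$ and $M^\sigma$ is small. A simplex containing an open piece of $A$ is good, because then $M^\sigma$ misses $\lk_\Sigma\sigma$. Choose a good simplex $\sigma$ for which $d=\dim(A\cap\lin\sigma)$ is minimal. Put $T=\lin\sigma$ and $B=A\cap T$. By induction, $\Lambda_{\lk\sigma}(M^\sigma)$ contains a cycle $c$.

\medskip\noindent\emph{Step 1. We have $d\ge2$.} Otherwise $M\cap\sigma$ is a single point $x$. For an antipode $z\notin M$ of $x$, let $S_z$ be the sphere spanned by $\sigma$ and the simplex carrying $z$. By convexity, $M\cap S_z=\{x\}$. So by \ref{suspend}, the chambers of the cycle $S_z*c$ that are not in $\Lambda(M)$ are the $\sigma\cup\lambda$ with $\lambda\in c$. They do not depend on $z$. By \ref{two} there are two such antipodes $z\neq z'$. The only antipode of $x$ in $S_z*c$ is $z$, so the cycles $S_z*c$ and $S_{z'}*c$ differ. Their symmetric difference is a cycle in $\Lambda(M)$, a contradiction.

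\medskip\noindent\emph{Step 2. The pole of each root of $\Sigma$ lies in $T$ or in $T^\perp$. Different walls not containing $T$ meet $B$ in different hyperplanes of $B$.} Let $e$ be a pole that is not orthogonal to $T$. Since $B$ meets $\sigma$, the space $H=B\cap e^\perp$ is a hyperplane of $B$. Let $\rho$ be a simplex containing an open piece of $H$. Then $\lin\rho\subseteq T\cap e^\perp$ and $A\cap\lin\rho=H$, so $\rho$ is not good. On the other hand, $\tau=\proj_\rho\sigma$ spans $T$ and is good by (F1) and \ref{parallel}.

Let $E$ be an irreducible factor of $\lk\rho$ showing that $M^\rho$ is not small. Thus $E\subseteq M^\rho$, or $E$ has rank one and just one vertex outside $M^\rho$. By (F1), a vertex of $\lk\tau$ that lies in $M^\rho$ also lies in $M^\tau$. As $M^\tau$ is small, $E$ is not a factor of $\lk\tau$. So $\tau\setminus\rho$ has a vertex $v$ in $E$.

In $V/\lin\rho$, one of the vertices $\pm v$ belongs to $M^\rho$, and both lie in $T/\lin\rho$. The cone over $M^\rho$ meets $T/\lin\rho$ in the image of $B$, which is a line. This line is therefore $\R v$. It also meets $\tau\setminus\rho$, so $\tau\setminus\rho=v$. Moreover $E$ has rank one, since otherwise $\lk_Ev$ would be a nonempty factor of $\lk\tau$ contained in $M^\tau$.

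Consequently $\lin\rho$ is a hyperplane of $T$, and every pole orthogonal to $\rho$ either lies on the line $T\cap\lin\rho^\perp$ or is orthogonal to $T$. A pole orthogonal to $H$ is orthogonal to $\rho$. Both claims follow.

\medskip\noindent\emph{Step 3. We have $T=V$.} By Step 2, $\Delta=\Delta_1*\Delta_2$, where $\sigma$ is a chamber of $\Delta_1$ and $\lk\sigma=\Delta_2$. Suppose $\Delta_2\ne\emptyset$. As $M\cap\Delta_1$ is small, induction gives a cycle $c_1$ in $\Lambda_{\Delta_1}(M)$. The cycle $c_1*c$ then misses $M$. Indeed, let $\mu\cup\lambda$ meet $M$, where $\mu$ is a simplex of $c_1$ and $\lambda$ is a nonempty simplex of $c$. Then $\proj_\sigma(\mu\cup\lambda)=\sigma\cup\lambda$ meets $M$ as well, contrary to the choice of $c$.

Hence $T=V$, $B=A$ and $d=\dim A$. The simplices $\rho$ of Step 2 are panels. No wall of $\Sigma$ contains $A$, so by the minimality of $d$,
\begin{equation}\label{nogood}
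\text{no good simplex lies in a wall of $\Sigma$.}
\end{equation}

A \emph{leaf} of a wall is a root of $\Delta$ bounded by that wall. Each wall has at least three leaves, and any two of them form an apartment. Call a wall of $\Sigma$ \emph{free} if the interior of one of its leaves misses $M$.

\medskip\noindent\emph{Step 4. No unit vector $x\in A$ lies on all free walls.} Suppose that $x$ does. Let $\Sigma'\ne\Sigma$ share with $\Sigma$ a root $\alpha$ with $x$ in its interior, and let $A'\subseteq V_{\Sigma'}$ be the image of $A$. The cone $M_{\Sigma'}$ agrees with $A'$ on $\alpha$, in particular near $x$, so it lies in $A'$. The wall $\partial\alpha$ is not free, so $M_{\Sigma'}$ contains a vector outside the half-space $A'\cap\alpha$. Thus $M_{\Sigma'}=A'$, and $M$ contains the antipode of $x$ in $\Sigma'$. The same is true in $\Sigma$. This contradicts \ref{exchange}.

We can therefore choose $d$ free walls whose equations are linearly independent on $A$.

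\medskip\noindent\emph{Step 5. These are the only walls of $\Sigma$.} Suppose that there is another wall, with pole $e$. Choose roots $\beta_1,\dots,\beta_d$ of $\Sigma$, bounded by the chosen walls, such that on $A$ we have
\[
\langle e,\cdot\rangle=\sum\nolimits_it_i\langle e_{\beta_i},\cdot\rangle\qquad\text{with all }t_i\ge0.
\]
By Step 2, at least two of the $t_i$ are positive. Put $Q=A\cap\beta_1\cap\dots\cap\beta_d$. This is a simplicial cone, and $Q_0=Q\cap e^\perp$ is a face of dimension at most $d-2$.

For each $i$, choose a panel $\rho_i$ containing an open piece of the facet $Q\cap\partial\beta_i$. It lies in the interior of every $\beta_j$ with $j\neq i$. As $\partial\beta_i$ is free, some chamber $D_i$ on $\rho_i$ misses $M$. Both chambers of $\Sigma$ on $\rho_i$ meet $M$, so $D_i$ is not one of them. Put $\Sigma^0=\Sigma$, and let $\Sigma^i$ be the apartment containing $D_i$ and the root of $\Sigma^{i-1}$ that corresponds to $\beta_i$. The interior of the new half of $\Sigma^i$ misses $M$, because its simplices project to $D_i$ under $\proj_{\rho_i}$. Hence $M_{\Sigma^i}=A\cap\beta_1\cap\dots\cap\beta_i$, and $M_{\Sigma^d}=Q$.

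Let $\gamma$ be the root of $\Sigma^d$ that corresponds to $e$. It contains $Q$, and its wall meets $Q$ in $Q_0$. If $M$ met the interior of another leaf of $\partial\gamma$, then by convexity it would meet $\partial\gamma$ in a cone of dimension at least $d-1$. So two other leaves form an apartment $\Sigma^*$ with $M_{\Sigma^*}=Q_0$. If $Q_0=0$, then $\Sigma^*\subseteq\Lambda(M)$, which we have excluded. Otherwise let $\rho$ be a simplex containing an open piece of $Q_0$. Then $M^\rho$ misses $\lk_{\Sigma^*}\rho$, so $\rho$ is good. But $\rho$ lies in a wall of $\Sigma$, contrary to \eqref{nogood}.

\medskip\noindent\emph{Conclusion.} The number of walls is at least $\dim V$. So Step 5 shows that $A=V$, that is, $\Sigma\subseteq M$, and that $\Delta$ is a join of $d$ buildings of rank one. Let $\rho$ be a panel of $\Sigma$. It is nonempty by Step 1, and its link is one of these factors. Since $\lin\rho\subseteq M_\Sigma$, a vertex of $\lk\rho$ lies in $M^\rho$ only if it lies in $M$. As $M$ is small, $\rho$ is good. This contradicts \eqref{nogood}.
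\end{proof}

\section{Euclidean buildings}

Let $X$ be a thick Euclidean building of dimension $m$, that is, a product of thick irreducible ones. We equip it with its CAT(0) metric, its polysimplicial cell structure and its complete apartment system.

\begin{maintheorem}\label{thC}
Let $M$ be a convex subset of a thick Euclidean building $X$. Assume that the closure of $M$ contains no slice $X_1\times\{y\}$, where $X_1$ is an irreducible factor of $X$. Then $\Lambda(M)$ is $(\dim X-2)$--connected. If $X$ is irreducible, the assumption only says that $M\neq X$.
\end{maintheorem}

\noindent We apply the filtration of Section 2 at infinity. The following facts are standard, see \cite[Chapter~11]{abbr} and \cite[Section~4]{kl}. The boundary $\Delta=\partial_\infty X$ is a thick spherical building, and its irreducible factors are the boundaries of those of $X$. Each apartment $\Sigma$ of $\Delta$ bounds a unique apartment $X_\Sigma$ of $X$. For a chamber $C$ of $\Delta$, the $X_\Sigma$ with $C\subseteq\Sigma$ cover $X$. If $\Sigma\cap\Sigma'$ is a root, then $X_\Sigma\cap X_{\Sigma'}$ is a half-apartment with this root at infinity, and the two remaining halves form an apartment.

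\subsection{The cells of the filtration}

Order the set $\A$ as in Section 2.1.

\begin{lemma}\label{eucell}
Let $\Sigma\in\A\setminus\{\Sigma_0\}$, and let $Y$ be the union of the $X_{\Sigma'}$ with $\Sigma'<\Sigma$. Then either $X_\Sigma\subseteq Y$, or $Y\cup X_\Sigma=Y\cup R$ and $Y\cap R=\partial R$, where $R\subseteq X_\Sigma$ is an intersection of finitely many half-apartments whose recession cone is the cone over $R(\Sigma)$.
\end{lemma}
\begin{proof}
Let $i\in I(\Sigma)$. The predecessors of $\Sigma$ that contain $\alpha_i(\Sigma)$ give a nonempty nested family of half-apartments of $X_\Sigma$. Their union $h_i$ is a half-apartment or all of $X_\Sigma$. It suffices to show that $Y\cap X_\Sigma$ is the union of the $h_i$.

Let $y\in X_\Sigma\cap X_{\Sigma'}$ with $\Sigma'<\Sigma$. Take $i$ as in \ref{order}~b), and let $\Sigma''<\Sigma$ be the apartment containing $\alpha_i(\Sigma)$ and $C_i(\Sigma')$. Suppose $y\notin X_{\Sigma''}$. Consider the apartment formed by the closures of $X_\Sigma\setminus X_{\Sigma''}$ and $X_{\Sigma''}\setminus X_\Sigma$. There is an isomorphism from $X_\Sigma$ onto it that fixes the first of these halves. It fixes a neighbourhood of $y$, and at infinity it maps $C_{i-1}(\Sigma)$ to $C_i(\Sigma')$. So the sectors from $y$ to these two chambers agree near $y$. But they are different sectors of $X_{\Sigma'}$ with the same tip, so their interiors are disjoint. This contradiction shows that $y\in h_i$.
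\end{proof}

\noindent A convex set is called \emph{line-free} if its closure contains no line.

\begin{lemma}\label{eulocal}
\begin{itemize}
\item[\rm a)] If $P\subseteq\R^k$ is convex and line-free, with $k\ge1$, then $\R^k\setminus P$ is $(k-2)$--connected.
\item[\rm b)] Let $m\geq2$, let $R$ be as in \ref{eucell}, and let $P\subseteq R$ be convex and line-free. Then the pair $(\Lambda_R(P),\Lambda_{\partial R}(P))$ is $(m-2)$--connected.
\end{itemize}
\end{lemma}
\begin{proof}
Both claims are clear for $P=\emptyset$. Otherwise put the origin in the relative interior of $P$. Let $K$ be the set of unit vectors $u$ with $\R_{\ge0}u\subseteq P$. This is the set of recession directions of the closure of $P$. So $K$ is compact and convex, and it contains no antipodes. For any neighbourhood of $K$, the directions of all sufficiently distant points of $P$ lie in that neighbourhood.

a) Let $f$ be a map from a sphere of dimension at most $k-2$ to $\R^k\setminus P$. The directions of its values avoid $K$. By \ref{cell}~a), the resulting map to $S^{k-1}\setminus K$ is null-homotopic, say inside the compact set $\Omega$. For large $r$, the set $r\Omega$ misses $P$. Pushing $f$ radially outwards into $r\Omega$ avoids $P$, so $f$ is null-homotopic.

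b) By \ref{push} we may work with the pair $(R\setminus P,\partial R\setminus P)$. Suppose first that $P\subseteq\partial R$. Then $R\setminus P$ is star-shaped, and $P$ lies in one bounding hyperplane. Projection along an interior vector of the recession cone of $R$ maps $\partial R$ homeomorphically onto $\R^{m-1}$. It maps $P$ to a line-free convex set. By a), $\partial R\setminus P$ is $(m-3)$--connected, and the claim follows.

Otherwise the origin is an interior point of $R$, so $R=\{\lambda_1\le1,\dots,\lambda_s\le1\}$ for linear forms $\lambda_i$. Let $f\colon(D^j,\partial D^j)\to(\Lambda_R(P),\Lambda_{\partial R}(P))$ be cellular, with $j\le m-2$. The set $\Omega$ of directions of its values is compact, nowhere dense in $S^{m-1}$, and disjoint from $K$. There is a compact convex set $K^+\subseteq S^{m-1}\setminus\Omega$ that contains a neighbourhood of $K$ and a point $q$ with $\lambda_i(q)<0$ for all $i$. Indeed, if $K\ne\emptyset$, take a small convex neighbourhood of $K$; it contains such a point because $K$ lies in the recession cone of $R$. If $K=\emptyset$, take a suitable single point $q$.

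Let $B_r$ be the closed ball of radius $r$ around the origin. Choose $r$ so large that $B_r$ contains the image of $f$, that $P\cap\partial B_r\subseteq rK^+$, and that $\lambda_i(rq)<-1$ for all $i$. Push $f$ radially outwards to $\partial(R\cap B_r)$. This homotopy avoids $P$ and fixes $\partial R$. Afterwards $f$ meets the cap $Z=R\cap\partial B_r$ only outside $rK^+$.

On a half great circle from $rq$ to $-rq$, each $\lambda_i$ is a sinusoid running from a value below $-1$ to a value above $1$. It crosses the level $1$ exactly once, and transversally. So pushing away from $rq$ along these half circles is a strong deformation retraction of $Z\setminus\{rq\}$ onto $Z\cap\partial R$. It preserves the complement of the convex set $rK^+$. Hence it moves $f$ into $\partial R$ without meeting $P$.
\end{proof}

\subsection{Proof of Theorem C}

A dense convex subset of $X$ meets each apartment in a dense convex set, so it is all of $X$. This proves the last sentence of the theorem. For the main assertion we may assume $m\ge2$ and $M\neq\emptyset$.

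Let $M_\infty\subseteq\Delta$ be the set of endpoints of rays on which the distance to $M$ is bounded. The distance to $M$ is a convex function, so it does not increase along such a ray. Therefore $M_\infty\cap\Sigma$ is the set of recession directions of any nonempty sublevel set of this function on $X_\Sigma$. It follows that $M_\infty$ is convex. If $M_\infty$ contained the factor $\partial_\infty X_1$, then the closure of $M$ would contain the slice parallel to $X_1$ through any point of $M$. So by \ref{pointed} we can choose $\Sigma_0$ such that $M_\infty\cap\Sigma_0$ contains no pair of antipodes.

Then $M\cap X_{\Sigma_0}$ is line-free. By \eqref{antip}, so is $M\cap R$ for each cell $R$ of \ref{eucell}. By \ref{eulocal}~a) and \ref{push}, the complex $\Lambda_{X_{\Sigma_0}}(M)$ is $(m-2)$--connected. Each later apartment either adds nothing or attaches $\Lambda_R(M)$ along $\Lambda_{\partial R}(M)$. By \ref{eulocal}~b), this preserves $(m-2)$--connectedness. Transfinite induction over $\A$ completes the proof.\qed

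\begin{thebibliography}{99}
\bibitem{ab} P.~Abramenko, \emph{Twin buildings and applications to S-arithmetic groups}, Lecture Notes in Math.\ 1641, Springer, 1996.
\bibitem{abbr} P.~Abramenko and K.~S.~Brown, \emph{Buildings: theory and applications}, Graduate Texts in Math.\ 248, Springer, 2008.
\bibitem{bkw} K.-U.~Bux, R.~K\"ohl and S.~Witzel, Higher finiteness properties of reductive arithmetic groups in positive characteristic: the Rank Theorem, \emph{Ann.\ of Math.}\ 177 (2013), 311--366. Numbering as in arXiv:1102.0428.
\bibitem{buwo} K.-U.~Bux and K.~Wortman, Connectivity properties of horospheres in Euclidean buildings and applications to finiteness properties of discrete groups, \emph{Invent.\ Math.}\ 185 (2011), 395--419. Numbering as in arXiv:0808.2087.
\bibitem{do} J.~Dymara and D.~Osajda, Boundaries of right-angled hyperbolic buildings, \emph{Fund.\ Math.}\ 197 (2007), 123--165. Numbering as in arXiv:math/0610114.
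\bibitem{vh} A.~von Heydebreck, Homotopy properties of certain complexes associated to spherical buildings, \emph{Israel J.\ Math.}\ 133 (2003), 369--379.
\bibitem{kl} B.~Kleiner and B.~Leeb, Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings, \emph{Publ.\ Math.\ IH\'ES} 86 (1997), 115--197.
\bibitem{q} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv.\ Math.}\ 28 (1978), 101--128.
\bibitem{scha} R.~Scharlau, A structure theorem for weak buildings of spherical type, \emph{Geom.\ Dedicata} 24 (1987), 77--84.
\bibitem{schu} B.~Schulz, Spherical subcomplexes of spherical buildings, \emph{Geom.\ Topol.}\ 17 (2013), 531--562; arXiv:1007.2407.
\end{thebibliography}

\end{document}
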